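\documentclass[oneside,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\EP}{$c_0$EP}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\G}{\mathcal G}

\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\low}{low}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Subalgebras with the $c_0$-extension property]{On subalgebras with the $\mathbf{c_0}$-extension property over compact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To each continuous surjection $\phi:K\to L$ defined on a compact line we attach a topological invariant $d\in\{1,2,\ldots,\infty\}$, which equals $1$ when $L$ is countable. We prove that $d$ is finite if and only if every bounded operator from $C(L)$ to $c_0(\ell_\infty)$ extends to $C(K)$. For a class of lines that includes the double arrow space and the lexicographic square, the same condition characterizes the extension of $c_0$-valued operators; under the continuum hypothesis, this is not so for all lines. In both characterizations, if $L$ is metrizable, the best extension constant lies between $2d-1$ and $2d$. Every value of $d$ occurs.
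\end{abstract}

\maketitle

\section{Introduction}

This article is about the validity of Sobczyk's theorem for subalgebras of $C(K)$, where $K$ is a {\em compact line}, that is, a linearly ordered set whose order topology is compact. Following Correa and Tausk \cite{CT}, we say that a closed subspace $Y$ of a Banach space $X$ has the {\em $c_0$-extension property\/} (\EP) in $X$ if each bounded operator from $Y$ to $c_0$ is the restriction of one defined on $X$. By Sobczyk's theorem \cite{Sobczyk}, this is automatic for separable $X$. A closed unital subalgebra of $C(K)$ is the range $\phi^*C(L)$ of the composition operator of a continuous surjection $\phi:K\to L$, and we say that $\phi$ has the \EP\ when this subalgebra has it in $C(K)$. Correa and Tausk asked which maps $\phi$ have the \EP. Their main theorem \cite[Theorem~3.1]{CT} says that $\phi$ has it, with constant $2+\varepsilon$, when $L$ is countable.

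Our main result (Theorem~\ref{thm:main}) applies to arbitrary $\phi$ and $L$. It is stated in terms of an {\em order\/} $\ord(\phi)\in\{1,2,\ldots,\infty\}$, obtained by iterating, on the Polish subspaces of $L$, a derivation that detects the points at which the fibers of $\phi$ can shrink to a finite set. The order is $1$ when $L$ is countable. Call $K$ {\em tame\/} if it is the union of a completely metrizable subspace and a subspace that contains no copy of the Cantor set. The double arrow space $\DA=[0,1]\times\{0,1\}$ and the lexicographic square are tame. We prove the following.
\begin{itemize}
\item For every compact line $K$, the order of $\phi$ is finite if and only if all bounded operators from $\phi^*C(L)$ to $c_0(\ell_\infty)$ extend to $C(K)$. In particular, maps of finite order have the \EP.
\item If $K$ is tame, then $\phi$ has the \EP\ if and only if its order is finite.
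\item If $L$ is metrizable and $d=\ord(\phi)$ is finite, then the extensions exist with constant $2d$. No constant below $2d-1$ works for $c_0(\ell_\infty)$, nor for $c_0$ when $K$ is tame.
\end{itemize}
This answers the question of \cite{CT} for tame lines, and its vector-valued form for all lines. Every order occurs for a map from $\DA$ onto the Cantor set (Example~\ref{exa:orders}). For lines that are not tame, our condition is only sufficient for the scalar \EP. Indeed, under the continuum hypothesis there is a map of infinite order with the \EP\ (Proposition~\ref{thm:CH}). We do not know whether such a map exists in ZFC.

Two later articles of Correa and Tausk are the closest earlier work. In \cite[Theorem~2.4 and Remark~2.8]{CTJFA} they proved that subspaces of $C(K)$ with separable dual have the \EP, with constant $8+\varepsilon$; for subalgebras, this is again the case of countable $L$. In \cite[Theorem~2.6]{CTlines} they characterized the \EP\ for {\em increasing\/} maps between arbitrary compact lines, and showed that for such maps it implies the \EP\ with constant $2$. Ronchim and Tausk \cite{RT} studied $c_0(I)$-valued operators, also for increasing maps. By our results, there is no universal constant once monotonicity is dropped.

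Several of our ideas have precedents. Moving mass along the line until it reaches a closed set of a hierarchy is a technique of \cite{CTJFA}. We alternate such moves with averaging over the fibers, in the spirit of Milutin's lemma. Lower bounds that gain $2$ at each step of a derivation, and the use of cluster sets of fibers, come from the work of Amir \cite{Amir} and Ditor \cite{Ditor} on projections. For increasing maps, Kalenda and Kubi\'s \cite[Lemma~2.7]{KK} characterized complementation by the finiteness of a different order.

Section~\ref{sec:order} contains the definition of the order, a device for passing to metrizable spaces, and the examples. In Section~\ref{sec:main} we state the main theorem and discuss its consequences and limits. Its proof occupies Subsections~\ref{sub:chains}, \ref{sub:general} and~\ref{sub:lower}.

\section{The order of a continuous surjection}\label{sec:order}

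Throughout, Banach spaces are real, $K$ is a compact line and $\phi:K\to L$ is a continuous surjection onto a compact Hausdorff space. We identify $C(K)^*$ with the space $M(K)$ of signed Radon measures. A {\em lift\/} of $\nu\in M(L)$ is a measure $\mu\in M(K)$ with $\phi_*\mu=\nu$; by the Hahn--Banach theorem, $\nu$ has a lift of the same norm. For a measure $\mu$ on a subset of $\R$ we write $F_\mu(t)=\mu\big(\left]-\infty,t\right]\big)$. A {\em two-sided limit\/} of $B\subset\R$ is a point that is the limit of both a strictly increasing and a strictly decreasing sequence in $B$. All but countably many points of $B$ are two-sided limits of $B$.

\begin{defin}
Let $\lambda\ge1$. The map $\phi$ has the {\em $\lambda$-\EP\/} if every bounded operator $T:\phi^*C(L)\to c_0$ has a $c_0$-valued extension to $C(K)$ of norm at most $\lambda\Vert T\Vert$. Replacing $c_0$ with $c_0(\ell_\infty)$, we obtain the {\em strong $\lambda$-\EP\/} and, if no bound is prescribed, the {\em strong \EP}.
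\end{defin}

The strong properties imply the ordinary ones, since $c_0$ is $1$-complemented in $c_0(\ell_\infty)$. By the open mapping theorem, the (strong) \EP\ implies the (strong) $\lambda$-\EP\ for some $\lambda$.

Call a family of measures $(\mu_{n,i})_{n,i\ge1}$ {\em null\/} if it is bounded and $\sup_i\vert\mu_{n,i}(f)\vert\to0$ for every continuous $f$. The strong $\lambda$-\EP\ means that every null family in the unit ball of $M(L)$ lifts to a null family bounded by $\lambda$. Weak*-null sequences are regarded as null families that do not depend on $i$.

We use two published facts. The continuous increasing functions span a dense subspace of $C(K)$ \cite[Proposition~3.2]{Kubis}. If $X/Y$ is separable, then every bounded operator $Y\to c_0(\ell_\infty)$ has a bounded extension to $X$ \cite[Theorem~1.1]{Rosenthal}.

\begin{lem}\label{thm:finite}
For every family $(\nu_{n,i})$ in the unit ball of $M(L)$ there is a null family $(\mu_{n,i})$ in $M(K)$ such that each $\nu_{n,i}-\phi_*\mu_{n,i}$ has finite support and norm at most $1$.
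\end{lem}
\begin{proof}
Let $\mu$ be a lift of $\nu_{n,i}$ with $\Vert\mu\Vert\le1$. Replace $\mu^+$ by $n$ atoms of mass $\Vert\mu^+\Vert/n$, the $k$-th being placed at the least $a$ with $\mu^+[\min K,a]\ge k\Vert\mu^+\Vert/n$, and do the same with $\mu^-$. Call the result $\mu'$ and set $\mu_{n,i}=\mu-\mu'$. This measure has total mass zero, and its value on any closed initial interval has modulus at most $1/n$. Hence $\vert\mu_{n,i}(f)\vert\le2\Vert f\Vert/n$ for increasing $f\in C(K)$.
\end{proof}

\begin{defin}\label{def:order}
A {\em gauge\/} is a sequence $\G=(G_k)_{k\ge1}$ of (possibly empty) Polish subspaces of $K$. A set $S$ is {\em thin\/} for $\G$ if it is finite and $\vert S\cap G_k\vert<k$ for all $k$. For $H\subset L$, let $\der_\G(H)$ be the set of all $y\in H$ with the following property: there is a thin set $S\subset\phi^{-1}(y)$ such that every neighborhood of $S$ contains $\phi^{-1}(x)$ for some $x\in H\setminus\{y\}$.

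We write $\ord_\G(H)\le0$ if $H$ has at most one point. We write $\ord_\G(H)\le d+1$ if $\der_\G(H)$ is covered by countably many relatively closed subsets $H_m$ of $H$ with $\ord_\G(H_m)\le d$. This defines $\ord_\G(H)\in\{0,1,\ldots,\infty\}$. Finally,
\[\ord(H)=\min_\G\ord_\G(H),\qquad\ord(\phi)=\sup\big(\{1\}\cup\{\ord(P):\text{$P\subset L$ Polish}\}\big).\]
\end{defin}

By induction, $\ord_\G(H)$ is monotone in $H$, and it is unaffected if each derived set is modified by a countable set. Countable sets have order at most $1$. If $K$ contains no Cantor set, then its Polish subspaces are countable, so gauges can be ignored and ``thin'' can be read as ``finite''.

\subsection{Reduction to metrizable spaces}
A {\em reduction\/} of $\phi$ consists of a compact set $K_0\subset\R$, a compact metric space $L_0$ and continuous surjections
\[\pi:K\to K_0,\qquad\theta:L\to L_0,\qquad\psi:K_0\to L_0,\]
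with $\pi$ increasing and $\theta\circ\phi=\psi\circ\pi$. The {\em block\/} of $t\in K_0$ is the interval $\pi^{-1}(t)=[t^-,t^+]$, and we set
\[Q=\{t\in K_0:t^-<t^+\}.\]
Let $X_t$ be the space of those $f\in C(K)$ that are constant on $[\min K,t^-]$ and on $[t^+,\max K]$. By \cite[Lemma~2.2]{CTlines},
\begin{equation}\label{eq:dense}
\pi^*C(K_0)\cup\bigcup_{t\in Q}X_t\quad\text{spans a dense subspace of $C(K)$.}
\end{equation}

The reduction is {\em exact over\/} $P\subset L$ if $\psi^{-1}(\theta(y))=\pi[\phi^{-1}(y)]$ for all $y\in P$. Thus exactness over $L$ means that $\phi$ maps the block of each $t$ onto $\theta^{-1}(\psi(t))$. We say that $\theta$ is {\em injective over\/} $P$ if $\theta^{-1}(\theta(y))=\{y\}$ for all $y\in P$. In that case the reduction is exact over $P$ and, $\theta$ being a closed map, $\theta\vert_P$ is a homeomorphic embedding.

\begin{lem}\label{thm:reduction}
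If $L$ is metrizable, there is a reduction in which $\theta$ is the identity. In general, given a hereditarily Lindel\"of subspace $P$ of $L$ and countably many elements of $C(L)$, there is a reduction, exact over $P$, such that these elements factor through $\theta$.
\end{lem}
\begin{proof}
Any countably many elements of $C(K)$ factor through a single continuous increasing map $K\to[0,1]$, namely the sum of a suitable series of increasing functions. So every continuous map of $L$ onto a compact metric space is part of a reduction.

Construct reductions $(\pi_n,\theta_n)$, with $0\le\pi_n\le1$, such that the given functions factor through $\theta_1$ and $\pi_n$, $\theta_n$ factor through $\pi_{n+1}$, $\theta_{n+1}$, subject to one more requirement. If $J$ is the preimage under $\pi_n$ of a closed rational interval, then $P\setminus\phi[J]$ is Lindel\"of, so some $f_J\in C(L)$ vanishes on $\phi[J]$ and at no point of $P\setminus\phi[J]$. We require these $f_J$ to factor through $\theta_{n+1}$.

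The maps $\pi=\sum_n2^{-n}\pi_n$ and $\theta=(\theta_n)_n$ define a reduction. If $y\in P$ and the block of $t$ misses $\phi^{-1}(y)$, then by compactness the block lies in some $J$ as above that misses $\phi^{-1}(y)$. The function $f_J$ shows that $\psi(t)\ne\theta(y)$.
\end{proof}

Given a reduction, a {\em reduced gauge\/} is a sequence $\G=(G_k)$ of $G_\delta$ subsets of $K_0$ disjoint from $Q$. Thin sets are defined as before. For $H\subset L_0$, let $H'$ be the set of all $y\in H$ for which there is a thin set $S\subset\psi^{-1}(y)$ such that every neighborhood of $S$ contains $\psi^{-1}(x)$ for some $x\in H$; here $x=y$ is allowed. Using $H'$ in place of $\der_\G(H)$ in Definition~\ref{def:order}, we obtain an order $\ord^0_\G(H)$.

\begin{lem}\label{thm:translate}
Fix a reduction and a subset $P$ of $L$.
\begin{itemize}
\item[(a)] If $G\subset K$ is Polish, then $\pi[G]\cap Q$ is countable and $\pi[G]\setminus Q$ is a $G_\delta$ set.
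\item[(b)] If the reduction is exact over $P$ and $\theta\vert_P$ is an embedding, then $\ord(P)\le\ord^0_\G(\theta[P])$ for every reduced gauge $\G$.
\item[(c)] If $\theta$ is injective over $P$, then equality holds in (b) for some $\G$.
\end{itemize}
\end{lem}
\begin{proof}
Note that $\pi$ maps $\pi^{-1}[K_0\setminus Q]$ homeomorphically onto $K_0\setminus Q$. If $a\in G$ is not the maximum of its block, then $\pi(a)=\max\pi[B]$ for some member $B$ of a fixed countable base of $G$, and similarly for minima. So $\pi[G]\cap Q$ is countable and $G\setminus\pi^{-1}[Q]$ is Polish. This gives (a).

For (b), use the gauge $(\pi^{-1}[G_k])$. If $S$ witnesses that $y$ is in the derived set of $H\subset P$, then $\pi[S]$ witnesses $\theta(y)\in\theta[H]'$. The inequality follows by induction.

For (c), identify $P$ with $\theta[P]$. Take a gauge $\mathcal H=(\Gamma_k)$ that attains $\ord(P)$ and set $G_k=\pi[\Gamma_k]\setminus Q$. It suffices to show that $H'\setminus\der_{\mathcal H}(H)$ is countable for $H\subset P$. Let $S$ witness $y\in H'$. Discarding countably many $y$, we assume that $y$ is not isolated in $H$ and that $\psi^{-1}(y)$ misses all the sets $\pi[\Gamma_k]\cap Q$. Then $\widetilde S=\{t^-,t^+:t\in S\}$ is a thin subset of $\phi^{-1}(y)$. If $U\supset\widetilde S$ is open, then $U\cup\pi^{-1}[S]$ is open, so it contains $\pi^{-1}[W]$ for some open $W\supset S$. The set of $x\in H$ with $\psi^{-1}(x)\subset W$ is nonempty and open in $H$, so it contains some $x\ne y$. For this $x$ we have $\phi^{-1}(x)\subset U$.
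\end{proof}

\begin{rem}\label{rem:thin}
If $\ord^0_\G(H)$ is finite, then $\psi^{-1}(y)$ is thin for only countably many $y\in H$. This follows by induction, since every such $y$ belongs to $H'$.
\end{rem}

The next lemma is a variant of the extension criterion \cite[Proposition~2.5]{CTlines}.

\begin{lem}\label{thm:flux}
Fix a reduction exact over $L$. Let $(\nu_{n,i})$ be a null family of finitely supported measures on $L$, with $\theta$ injective over their supports. Suppose that $(\mu_{n,i})$ is a bounded family of finitely supported measures on $K_0$ such that $\psi_*\mu_{n,i}=\theta_*\nu_{n,i}$ and $\sup_i\vert F_{\mu_{n,i}}(t)\vert\to0$ for all but countably many $t\in Q$. Then $(\nu_{n,i})$ lifts to a null family in $M(K)$.
\end{lem}
\begin{proof}
Choose a right inverse $r$ of $\theta$. By exactness, $\pi$ has a right inverse $s$ with $\phi\circ s=r\circ\psi$. The measures $s_*\mu_{n,i}$ lift $\nu_{n,i}$ and define an operator $T:C(K)\to\ell_\infty(\ell_\infty)$. The space $Y=T^{-1}[c_0(\ell_\infty)]$ contains $\phi^*C(L)$.

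For $f\in X_t$, the vector $T(f)$ depends only on $f(t^-)$, $f(s(t))$ and $f(t^+)$, so $X_t$ has finite-dimensional image in $C(K)/Y$. If $t$ lies in none of the supports of the $\mu_{n,i}$, then
\[(s_*\mu_{n,i})(f)=\big(f(t^-)-f(t^+)\big)F_{\mu_{n,i}}(t)+f(t^+)\nu_{n,i}(L).\]
Thus $X_t\subset Y$ for all but countably many $t\in Q$. By \eqref{eq:dense}, $C(K)/Y$ is separable, so $T\vert_Y$ has a $c_0(\ell_\infty)$-valued extension.
\end{proof}

We end this section by showing that all orders occur.

\begin{example}\label{exa:orders}
Let $1\le d\le\infty$ and let $c$ be a coloring of $\omega$ by the integers $0\le j<d$ in which every color is used infinitely often. Let $L$ be the Cantor set of all subsets of $\omega$. Let $K_0$ consist of the sequences $t\in\{0,1,2\}^\omega$ such that
\[k<i,\quad t_k=1,\quad t_i\ne0\quad\Longrightarrow\quad c(k)\le c(i),\]
and put $\psi(t)=\{i:t_i\ne0\}$. For $x\in L$, write
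\[\low(x)=\{k\in x:\text{$c(k)\le c(i)$ for all $i\in x$ with $i>k$}\}.\]
An element of $\psi^{-1}(x)$ takes arbitrary values in $\{1,2\}$ on $\low(x)$ and the value $2$ on the rest of $x$. The set $\low(x)$ is infinite whenever $x$ is.

The space $K_0$ is closed and has no isolated points. With the lexicographic order, we identify it with the Cantor set in $\R$. Sending $(r,0)$ and $(r,1)$ to the least and the greatest preimage of $r$ under the Cantor function, we get a continuous increasing surjection $\pi:\DA\to K_0$ with $K_0\setminus Q$ countable. We claim that $\phi=\psi\circ\pi$ has order $d$. By Lemma~\ref{thm:translate}, it suffices to compute $\ord^0(L)$ with all finite sets regarded as thin. With this convention we show more: {\em if $A\subset\omega$ has infinitely many elements of each color, then its power set $\mathcal P(A)$ has order $d$.}

For $s\subset n=\{0,\ldots,n-1\}$ and an integer $j\le d$, put
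\[H(s,n,j)=\{x\in L:\text{$x\cap n=s$, $x\setminus n\subset A$ and $c\ge j$ on $x\setminus n$}\}.\]
Let $j<d$ and $y\in H=H(s,n,j)$. If $y$ has infinitely many elements of color $j$, take $r$ of them in $y\setminus n$. They belong to $\low(x)$ for all $x\in H$ near $y$, so a set witnessing $y\in H'$ would have at least $2^r$ points. As $r$ is arbitrary, $y\notin H'$.

Suppose instead that $y\setminus n'$ has no element of color $j$, for some $n'\ge n$. Consider the points $(y\cap i)\cup\{i\}$ of $H$, where $i\in A$ has color $j$ and $i\to\infty$. Their fibers accumulate only at the finitely many $t\in\psi^{-1}(y)$ that equal $2$ on $y\setminus n'$. So $y\in H'$.

Thus $H'$ contains $H(s,n,j+1)$ and is a countable union of sets of the form $H(s',n',j+1)$. For finite $d$ the sets $H(s,n,d)$ are singletons, so $\mathcal P(A)=H(\emptyset,0,0)$ has order at most $d$. Conversely, if $H(s,n,j)$ has order at most $r+1$, then Baire's theorem in $H(s,n,j+1)$ gives some $H(s',n',j+1)$ of order at most $r$. If $\mathcal P(A)$ had order $r<d$, then some $H(s,n,r)$ would have order $0$. But this set is infinite.
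\end{example}

\section{Main result}\label{sec:main}

\begin{teo}\label{thm:main}
Let $K$ be a compact line, $\phi:K\to L$ be a continuous surjection onto a compact Hausdorff space, and $d=\ord(\phi)$.
\begin{itemize}
\item[(a)] If $d$ is finite and $L$ is metrizable, then $\phi$ has the strong $2d$-\EP.
\item[(b)] If every Polish subspace of $L$ has finite order, then $\phi$ has the strong \EP.
\item[(c)] If $\phi$ has the strong $\lambda$-\EP, then $2d-1\le\lambda$.
\item[(d)] If $K$ is tame and $\phi$ has the $\lambda$-\EP, then $2d-1\le\lambda$.
\end{itemize}
In particular, $d<\infty$ is equivalent to the strong \EP\ and, for tame $K$, to the \EP.
\end{teo}

For countable $L$, part (a) gives \cite[Theorem~3.1]{CT} with constant $2$. When $d=1$, both ends of the interval $[2d-1,2d]$ are attained: consider the identity map and \cite[Proposition~3.5]{CT}. Before proving the theorem we record two consequences. The first is immediate, in view of Example~\ref{exa:orders}.

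\begin{cor}
Let $d\ge1$ be an integer. If $K$ is tame, $L$ is metrizable and $\phi$ has the $\lambda$-\EP\ for some $\lambda<2d+1$, then $\phi$ has the $2d$-\EP. There is a map from $\DA$ onto the Cantor set that has the $2d$-\EP, but not the $\lambda$-\EP\ for any $\lambda<2d-1$.\qed
\end{cor}

\begin{cor}
Assume that $L$ is metrizable and $\phi$ is open. If all but countably many fibers of $\phi$ are infinite, then $\phi$ has the $2$-\EP. If $K$ contains no Cantor set, then this condition on the fibers is necessary for the \EP.
\end{cor}
\begin{proof}
Let $S$ be a finite proper subset of $\phi^{-1}(y)$. Take disjoint open sets $U$ and $W$ such that $U$ meets $\phi^{-1}(y)$ and $W\supset S$. The neighborhood $W\cap\phi^{-1}[\phi[U]]$ of $S$ contains no fiber. Hence the points of $\der_\G(L)$ have finite fibers, and the first statement follows from (a). The second follows from (d) and Remark~\ref{rem:thin}, since reduced gauges then consist of countable sets.
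\end{proof}

Openness cannot be omitted, as the case $d=\infty$ of Example~\ref{exa:orders} shows. We next see that some hypothesis on $K$ is needed in part (d) of the theorem.

\begin{prop}\label{thm:CH}
Assume the continuum hypothesis. There is a continuous map from a separable compact line onto the Cantor set that has the \EP\ and infinite order.
\end{prop}
\begin{proof}
Take $\psi:K_0\to L$ from Example~\ref{exa:orders}, with $d=\infty$. Call $i$ a {\em record\/} if $c(i)>c(k)$ for all $k<i$. There are infinitely many records, and at most one of each color. By recursion and diagonalization, choose sets $A_\alpha\subset\omega$, $\alpha<\omega_1$, such that:
\begin{itemize}
\item $A_\alpha$ contains no record and has infinitely many elements of each color;
\item $A_\beta\setminus A_\alpha$ is finite for $\alpha<\beta$;
\item for each $\eta\in\omega^\omega$ there is $\alpha$ such that $\eta(i)<i'$ whenever $i<i'$ are in $A_\alpha$.
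\end{itemize}
List all sequences of $G_\delta$ subsets of $K_0$ as $(G^\alpha_k)_k$, $\alpha<\omega_1$. Whenever possible, pick $q_\alpha\in\bigcup_kG^\alpha_k$ with $\psi(q_\alpha)\subset A_\alpha$, and let $Q$ be the set of points picked. Order $K=(K_0\times\{0\})\cup(Q\times\{1\})$ lexicographically and let $\phi=\psi\circ\pi$, where $\pi$ is the first projection. If $(G_k^\alpha)_k$ is a reduced gauge, then no $q_\alpha$ was picked, so all finite subsets of fibers over $\mathcal P(A_\alpha)$ are thin. By Example~\ref{exa:orders}, $\ord(\phi)=\infty$.

Let $(\nu_n)$ be weak*-null in the unit ball of $M(L)$. By Lemma~\ref{thm:finite}, we may assume that the supports are finite. Choose records $k_n\to\infty$ so slowly that the image of $\nu_n$ under $x\mapsto x\cap k_n$ tends to zero in norm. By Lemma~\ref{thm:flux}, it suffices to lift the measures $\delta_x-\delta_{x\cap k_n}$, for $x$ in the support of $\nu_n$, to uniformly bounded finitely supported measures on $K_0$ whose distribution functions tend to zero, uniformly in $x$, at all but countably many $u\in Q$.

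Suppose first that $i\ge k_n$ is a record and $z\subset i$. The average of $\delta_{t+2\chi_{\{i\}}}-\delta_t$ over $t\in\psi^{-1}(z)$ lifts $\delta_{z\cup\{i\}}-\delta_z$. The term indexed by $t$ contributes to the distribution function at $u$ only if $u$ agrees with $t$ below $i$. So the modulus of that function at $u$ is at most $2^{-\vert\low(\psi(u))\cap k_n\vert}$. This tends to zero unless $\psi(u)$ is finite, which happens for countably many $u$.

There is nothing to do if $x\subset k_n$. Using a lift of the kind just described, we may therefore assume that $x\setminus k_n$ has at least two elements; let $j<j'$ be the first two. Let $l_n$ be a record larger than the finitely many $j'$ that occur at stage $n$. Since $k_n\to\infty$, some $A=A_\alpha$ meets each $[k_n,l_n]$ in at most one point. Set $z=x\cap k_n$. Let $x'=z\cup\{k_n\}$ if $A$ misses $\left[k_n,j\right[$, and $x'=z\cup\{l_n\}$ otherwise.

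Every $u$ between $2\chi_x$ and $2\chi_{x'}$ has a nonzero coordinate in $[k_n,l_n]\setminus A$. Indeed, in the first case $u$ has a nonzero coordinate in $\{k_n\}\cup\left[k_n,j\right[$, or two in $[j,j']$. In the second case it has one in $[j,l_n]$, and this interval misses $A$. Now $\psi(u)\setminus A$ is finite for all but countably many $u\in Q$. So $\delta_{2\chi_x}-\delta_{2\chi_{x'}}$ is a suitable lift of $\delta_x-\delta_{x'}$, while $\delta_{x'}-\delta_z$ has already been treated.
\end{proof}

\subsection{Some technical lemmas and the proof of part (a)}\label{sub:chains}
Fix a reduction and a reduced gauge $\G$. Write $I_n(t)=\left]t-\frac1n,t+\frac1n\right[$.

\begin{lem}\label{thm:spread}
One can assign to each $n\ge1$ and each nonempty closed $S\subset K_0$ a finitely supported probability measure $p^\G_{n,S}$ on $S$, so that the following holds. If $t\in Q$, $n_r\to\infty$, $S_r\to S$ in the Hausdorff metric and $\inf_rp^\G_{n_r,S_r}(I_{n_r}(t))>0$, then $S$ is thin.
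\end{lem}
\begin{proof}
Write $K_0\setminus G_k$ as the union of compact sets $\emptyset=C_{k,0}\subset C_{k,1}\subset\cdots$. Call a pair $(k,m)$, with $1\le k\le n$ and $0\le m\le n$, {\em admissible\/} for $(n,S)$ if $S$ contains $k$ points at distance at least $2/n$ from one another and at least $1/n$ from $C_{k,m}$. The pair $(1,0)$ is admissible. Choose an admissible pair that maximizes $k+m$, and let $p^\G_{n,S}$ be uniform on $k$ such points. The measure of $I_n(t)$ is at most $1/k$, and it is zero if $t\in C_{k,m}$.

In the situation of the statement, the chosen values of $k$ are therefore bounded. Since $t$ lies in no $G_k$, so are the chosen values of $m$. Say $k+m\le b$ for all $r$. If $S$ had $b+1$ points, then $(b+1,0)$ would be admissible for large $r$. If $\vert S\cap G_k\vert\ge k$ for some $k$, then $(k,b)$ would be admissible for large $r$. Both contradict maximality.
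\end{proof}

A {\em tree of height\/} $e\ge1$ is a family $(H_\tau)$ of closed, possibly empty, subsets of $L_0$, indexed by the sequences $\tau$ of natural numbers of length $\vert\tau\vert\le e$, such that $H_\emptyset=L_0$ and
\[H_\tau'\subset\bigcup_mH_{\tau m}\subset H_\tau\qquad(\vert\tau\vert<e).\]
The {\em address\/} $\tau(z)$ of $z\in L_0$ is obtained from the empty sequence by appending to $\tau$, for as long as possible, the least $m$ with $z\in H_{\tau m}$. Thus
\begin{equation}\label{eq:address}
y\in H'_{\tau(y)}\quad\Longrightarrow\quad\vert\tau(y)\vert=e.
\end{equation}
Put $Z_j(z)=H_{\tau(z)\vert j}$ for $j\le\vert\tau(z)\vert$, and $Z_j(z)=\{z\}$ for $\vert\tau(z)\vert<j\le e$.

Let $V_n(z)$ be the open ball of radius $1/n$ about $z$, minus those sets $H_\tau$ that miss $z$ and whose index has all entries at most $n$. This is an open neighborhood of $z$. For each $y\in L_0$ and all sufficiently large $n$, we have, for every $z$,
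\begin{equation}\label{eq:stable}
y\in V_n(z)\quad\Longrightarrow\quad\text{$\tau(y)$ is an initial segment of $\tau(z)$.}
\end{equation}
Indeed, let $b$ bound the entries of $\tau(y)$. For large $n$, the relation $y\in V_n(z)$ forces $y$ and $z$ to belong to the same sets, among the finitely many $H_\tau$ with entries at most $b$.

\begin{lem}\label{thm:chains}
Fix a tree of height $e$ and open sets $O_n(z)$ with $z\in O_n(z)\subset V_n(z)$. There are open neighborhoods $U_n(z)$ of $z$ and, for each $n$, $z$ and $x\in U_n(z)$, random points $a_j,b_j\in K_0$, $0\le j<e$, taking finitely many values, such that:
\begin{itemize}
\item[(i)] $\psi(a_0)=x$, $\psi(b_j)=\psi(a_{j+1})$ for $j<e-1$, and $\psi(b_{e-1})\in Z_e(z)\cap O_n(z)$;
\item[(ii)] $\vert a_j-b_j\vert<1/n$;
\item[(iii)] for each $t\in Q$, the expected number of $j$ such that $t$ is strictly between $a_j$ and $b_j$ tends to zero as $n\to\infty$, uniformly in $z$ and $x$.
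\end{itemize}
\end{lem}
\begin{proof}
Fix $n$ and $z$, and set $O^e=O_n(z)$. Given $O^{j+1}$, choose $0<r_j<1/n$ such that $\psi$ maps the open $r_j$-neighborhood of $\psi^{-1}(z)$ into $O^{j+1}$. Let $O^j$ be the open set of points whose fibers lie in that neighborhood. Put $U_n(z)=O^0$.

Start with $x_0=x$. Given $x_j\in Z_j(z)\cap O^j$, draw $a_j$ with law $p^\G_{n,\psi^{-1}(x_j)}$. Move from $a_j$ towards a nearest point of $\psi^{-1}(z)$, and let $b_j$ be the first point of $\psi^{-1}[Z_{j+1}(z)]$ that is met. Then $x_{j+1}=\psi(b_j)$ lies in $Z_{j+1}(z)\cap O^{j+1}$. This gives (i) and (ii).

Let $t\in Q$ and $y=\psi(t)$, and let $n$ be so large that \eqref{eq:stable} holds. If $t$ is strictly between $a_j$ and $b_j$, then $y\in V_n(z)\setminus Z_{j+1}(z)$. Hence $\vert\tau(y)\vert\le j<e$ and $x_j\in H_{\tau(y)}$. Moreover, $a_j\in I_n(t)$. So the expectation in (iii) is zero if $\vert\tau(y)\vert=e$, and otherwise it is at most
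\[e\,\sup\big\{p^\G_{n,\psi^{-1}(v)}(I_n(t)):v\in H_{\tau(y)}\big\}.\]
If this does not tend to zero, then Lemma~\ref{thm:spread} yields a sequence of fibers over $H_{\tau(y)}$ converging to a thin set $S$. As $t\in S$, we have $S\subset\psi^{-1}(y)$. Then $y\in H'_{\tau(y)}$, contrary to \eqref{eq:address}.
\end{proof}

Given the sets $U_n(z)$, choose for each $n$ a finite partition of unity $(g_{n,z})_z$ on $L_0$, with $g_{n,z}$ vanishing outside $U_n(z)$. Define a weak*-continuous contraction on $M(L_0)$ by $\Pi_n\nu=\sum_z\nu(g_{n,z})\delta_z$. Then
\begin{equation}\label{eq:Pi}
\delta_x-\Pi_n\delta_x=\sum_zg_{n,z}(x)(\delta_x-\delta_z).
\end{equation}
For every null family $(\nu_{l,i})$ in the unit ball of $M(L_0)$ there are integers $n(l)\to\infty$ with
\begin{equation}\label{eq:nl}
\Vert\Pi_{n(l)}\nu_{l,i}\Vert\le1/n(l)\quad\text{for all $l$ and $i$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
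Let $\theta$ be the identity. By Lemma~\ref{thm:translate}, there are a reduced gauge and a tree of height $d$ such that $H_\tau$ has at most one point for $\vert\tau\vert=d$. So $Z_d(z)=\{z\}$ for all $z$. Apply Lemma~\ref{thm:chains} with $O_n(z)=V_n(z)$.

For $a<b$ in $K_0$, put $\langle a,b\rangle=-\langle b,a\rangle=\delta_{a^+}-\delta_{b^-}$, and put $\langle a,a\rangle=0$. The expectation $\kappa_{n,z,x}$ of $\sum_j\langle a_j,b_j\rangle$ is a lift of $\delta_x-\delta_z$ of norm at most $2d$. The numbers
\[\varepsilon_n(f)=\sup_{z,x}\vert\kappa_{n,z,x}(f)\vert\]
tend to zero for $f\in\pi^*C(K_0)$ by (ii). They tend to zero for $f\in X_t$, $t\in Q$, by (iii), because $\langle a,b\rangle(f)=0$ unless $t$ is strictly between $a$ and $b$. By \eqref{eq:dense}, $\varepsilon_n(f)\to0$ for all $f\in C(K)$.

The set $\mathcal K_n$ of all $\mu\in M(K)$ with $\Vert\mu\Vert\le2d$ and $\vert\mu(f)\vert\le\varepsilon_n(f)$ for every $f$ is absolutely convex and weak*-compact. By \eqref{eq:Pi}, the measure $\nu-\Pi_n\nu$ has a lift in $\mathcal K_n$ when $\nu=\delta_x$, and hence whenever $\Vert\nu\Vert\le1$.

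Given a null family in the unit ball of $M(L)$, let $\nu=\nu_{l,i}$ and $n=n(l)$, and write
\[\nu=\big(1-\tfrac1n\big)(\nu-\Pi_n\nu)+\nu'.\]
By \eqref{eq:nl}, $\Vert\nu'\Vert\le2/n$. Lift $\nu-\Pi_n\nu$ in $\mathcal K_n$ and lift $\nu'$ with the same norm. The resulting family is null and is bounded by $2d$, since $2d\big(1-\frac1n\big)+\frac2n\le2d$.
\end{proof}

\subsection{The nonmetrizable case and the proof of part (b)}\label{sub:general}
Given a reduction, a {\em chart\/} is a compact set $T\subset\R$, together with monotone $1$-Lipschitz maps $s_1,\ldots,s_N:T\to K_0$, such that:
\begin{itemize}
\item the ranges of the $s_k$ lie in pairwise disjoint intervals;
\item the map $q=\psi\circ s_k$ does not depend on $k$;
\item all but countably many $\gamma\in T$ are {\em regular}, meaning that $q^{-1}(q(\gamma))=\{\gamma\}$ and that $\psi^{-1}(q(\gamma))$ equals $S(\gamma)=\{s_1(\gamma),\ldots,s_N(\gamma)\}$.
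\end{itemize}
A {\em leaf\/} is a subset of $L_0$ that either has at most one point or equals $q[T]$ for a chart $T$ without isolated points. Closed subsets of charts are charts. So, by the Cantor--Bendixson theorem, every closed subset of the image of a chart is a countable union of leaves.

\begin{lem}\label{thm:charts}
Suppose that the reduction is exact over $L$ and that $\theta$ is injective over a dense set $Z$. Let $R=\{u\in L_0:\vert\theta^{-1}(u)\vert>1\}$. Then $R$ is covered by countably many leaves, and $\psi^{-1}(u)$ is a finite subset of $Q$ for $u\in R$. Moreover, for all but countably many $u\in R$ there are $f_u\in C(L)$ and a function
\begin{equation}\label{eq:hu}
h_u=g_u+\sum_{t\in\psi^{-1}(u)}\pm\chi_{\left]-\infty,t\right]},\qquad g_u\in C(K_0),
\end{equation}
such that $f_u\circ\phi=h_u\circ\pi$ outside $\pi^{-1}[\psi^{-1}(u)]$.
\end{lem}
\begin{proof}
Let $u\in R$. Each block over $u$ is mapped onto $\theta^{-1}(u)$, so it is nontrivial. A strictly monotone sequence of blocks converges to a point of $K$, so by continuity there are only finitely many blocks over $u$. Write $\psi^{-1}(u)=\{t_1(u),\ldots,t_N(u)\}$. The closure of $\phi^{-1}[Z]$ is mapped onto $L$ and meets these blocks only at their endpoints. Hence $\theta^{-1}(u)$ is the finite set of the points $\phi(t_k(u)^\pm)$.

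Choose $f^u\in C(L)$ that takes only the values $0$ and $1$ near $\theta^{-1}(u)$, and takes both on $\theta^{-1}(u)$. Put $\epsilon_k^\pm=f^u(\phi(t_k(u)^\pm))$. Choose disjoint closed rational intervals $J_k$, with $t_k(u)$ interior to $J_k$, such that $f^u\circ\phi$ equals $\epsilon_k^-$ on the blocks of the points of $J_k$ below $t_k(u)$, and $\epsilon_k^+$ on those above. Choose $V\ni u$ in a fixed countable base of $L_0$, with $\psi^{-1}[\overline V]\subset\bigcup_kJ_k$. The data $N$, $V$, $J_k$, $\epsilon_k^\pm$ divide $R$ into countably many classes. We may ignore the classes with one element.

Let $u\ne u'$ belong to a class $Y$. All blocks over $u'$ have the same image, so $f^u\circ\phi$ has the same constant value on all of them. This value is $\epsilon_k^-$ if $t_k(u')<t_k(u)$, and $\epsilon_k^+$ otherwise. Interchanging $u$ and $u'$, we see that the other member of the pair $\epsilon_k^\pm$ is also independent of $k$. Since both $0$ and $1$ occur, $\epsilon_k=\epsilon_k^+-\epsilon_k^-$ equals $\pm1$, and the sign of $\epsilon_k\big(t_k(u')-t_k(u)\big)$ is independent of $k$. Therefore the closure in $\R^N$ of $\{(t_k(u))_k:u\in Y\}$ is parametrized by $\gamma=\sum_k\epsilon_kt_k$, ranging over a compact set $T$, and the coordinates $s_k$ are monotone $1$-Lipschitz functions of $\gamma$.

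All but countably many $\gamma\in T$ are two-sided limits of the set of parameters of points of $Y$, on which each $s_k$ is injective. For such $\gamma$, we have $s_k^{-1}(s_k(\gamma))=\{\gamma\}$, and $s_k(\gamma)$ is a two-sided limit of $t_k[Y]$. Suppose that $t\in J_k\setminus\{s_k(\gamma)\}$ and $\psi(t)=q(\gamma)$. Take $u\in Y$ with $t_k(u)$ strictly between $t$ and $s_k(\gamma)$. Then $f^u\circ\phi$ has different constant values on the blocks of these two points, contradicting exactness. As $q(\gamma)\in\overline V$, it follows that $\gamma$ is regular. So $T$ is a chart with $Y\subset q[T]$.

Finally, for $u\in Y$ take $f_u=f^u\cdot(g\circ\theta)$, where $g\in C(L_0)$ vanishes outside $V$ and $g(u)=1$. The function that $f_u\circ\phi$ induces on $K_0$ is continuous except for a jump $\epsilon_k$ at each $t_k(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $(\nu_{l,i})$ be a null family in the unit ball of $M(L)$. By Lemma~\ref{thm:finite}, we may assume that the supports are finite; let $Z$ be their union. Replace $L$ with $\overline Z$ and $K$ with $\phi^{-1}[\overline Z]$, which preserves the hypothesis. Now $L$ is the image of a separable closed subset of $K$, and separable compact lines are hereditarily Lindel\"of \cite[Remark~2.8]{CTlines}. So $L$ is hereditarily Lindel\"of and its points are zero sets. Lemma~\ref{thm:reduction} gives a reduction, exact over $L$, with $\theta$ injective over $Z$. We shall construct measures as in Lemma~\ref{thm:flux}.

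\smallskip\noindent{\em Step 1: a tree that ends in leaves.}
Let $\Lambda\supset R$ be a countable union of leaves and put $P=L_0\setminus\Lambda$. The subspace $\theta^{-1}[P]$ is Polish, so $\ord^0_\G(P)\le e-1$ for some reduced gauge $\G$ and some integer $e\ge1$.

We build a tree of height $e$. The successors of $L_0$ are $\overline P$ and the leaves that make up $\Lambda$. The successors of a leaf are copies of it. Suppose that $\overline H$ has been placed in the tree, where $H$ is closed in $P$ and has order at most $j\ge1$. Then $(\overline H)'\cap P\subset H'$, since the points whose fibers lie in a given open set form an open set. As successors of $\overline H$ take leaves that make up $\overline H\cap\Lambda$, and the closures of countably many relatively closed subsets of $H$, of order at most $j-1$, that cover $H'$.

In this tree every $H_\tau$ with $\vert\tau\vert=e$ is a leaf, and all points of $\Lambda$ have addresses of length $e$. List the indices $\tau$ of length $e$ with $H_\tau$ infinite as $\tau_1,\tau_2,\ldots$, and write $H_{\tau_m}=q_m[T_m]$, where $T_m$ is a chart without isolated points, with maps $s_{m,k}$. The sets $A_m=\{z:\tau(z)=\tau_m\}$ are disjoint and $F_\sigma$. Outside their union we have $Z_e(z)=\{z\}$.

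\smallskip\noindent{\em Step 2: moving the mass to the leaves.}
For $z\in A_m$, choose $0<r<1/n$ such that $\psi$ maps the $r$-neighborhood of $\psi^{-1}(z)$ into $V_n(z)$. Then choose $O_n(z)\subset V_n(z)$ such that $q_m^{-1}[O_n(z)]$ lies in the $r$-neighborhood of $q_m^{-1}(z)$. For other $z$, let $O_n(z)=V_n(z)$.

Apply Lemma~\ref{thm:chains}, and choose $n(l)$ as in \eqref{eq:nl} for the family $(\theta_*\nu_{l,i})$. Each $\delta_x-\delta_z$ in \eqref{eq:Pi} is the expectation of
\[\sum_j\psi_*(\delta_{a_j}-\delta_{b_j})+(\delta_{\psi(b_{e-1})}-\delta_z).\]
The last term is zero or equals $(q_m)_*(\delta_\alpha-\delta_\beta)$, with $z=q_m(\beta)\in A_m$ and $\vert\alpha-\beta\vert<r$. Lifting $\Pi_{n(l)}\theta_*\nu_{l,i}$ with the same norm, we obtain
\begin{equation}\label{eq:decomp}
\theta_*\nu_{l,i}=\psi_*\mu_{l,i}+\sum_m(q_m)_*\xi_{l,i,m}.
\end{equation}
Here $(\mu_{l,i})$ is a null family of finitely supported measures on $K_0$, and $\sup_i\vert F_{\mu_{l,i}}(t)\vert\to0$ for all but countably many $t\in Q$. Each $\xi_{l,i,m}$ is a combination, with positive {\em weights}, of measures $\delta_\alpha-\delta_\beta$ with $\alpha\ne\beta$ in $T_m$. We call the pairs $(\alpha,\beta)$ {\em arcs of stage\/} $l$. For fixed $(l,i)$ there are finitely many arcs, of total weight at most $1$ and length less than $1/n(l)$.

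An arc of $T_m$ {\em passes over\/} $t\in K_0$ if $t$ is strictly between $s_{m,k}(\alpha)$ and $s_{m,k}(\beta)$ for some $k$. In that case $\psi(t)\in V_{n(l)}(z)$ for some $z\in A_m$. By \eqref{eq:stable}, for each $t$ and all large $l$,
\begin{equation}\label{eq:passes}
\begin{gathered}
\text{if an arc of $T_m$ of stage $l$ passes over $t$,}\\
\text{then $\tau(\psi(t))$ is an initial segment of $\tau_m$.}
\end{gathered}
\end{equation}

Regard an arc as the oriented real interval $\left[\min\{\alpha,\beta\},\max\{\alpha,\beta\}\right[$. We may assume that arcs of $\xi_{l,i,m}$ with opposite orientations are disjoint. To see this, consider the representations of $\xi_{l,i,m}$, of no greater total weight, by subarcs of the original arcs with endpoints among the original ones. Choose one that minimizes the weighted sum of the lengths. If two of its arcs $(\alpha,\beta)$ and $(\alpha',\beta')$ met and had opposite orientations, then transferring some weight to the subarcs $(\alpha,\beta')$ and $(\alpha',\beta)$ would decrease that sum. The properties above are preserved, and now $\vert F_{\xi_{l,i,m}}(\gamma)\vert$ is the total weight of the arcs of $\xi_{l,i,m}$ that contain $\gamma$.

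\smallskip\noindent{\em Step 3: the remainder is small over $R$.}
We claim that
\begin{equation}\label{eq:overR}
\sup_i\vert F_{\xi_{l,i,m}}(\gamma)\vert\longrightarrow0
\end{equation}
for all but countably many $\gamma\in T_m$ with $u=q_m(\gamma)\in R\cap A_m$. The measures
\[\bar\mu_{l,i}=\mu_{l,i}+\sum_{m'}(s_{m',1})_*\xi_{l,i,m'}\]
form a null family on $K_0$, and $\psi_*\bar\mu_{l,i}=\theta_*\nu_{l,i}$. Discarding countably many $\gamma$, we assume that $\gamma$ is regular, that $f_u$ and $h_u$ exist, that $u$ is not the image of an endpoint of an arc or of an atom of any $\mu_{l,i}$, and that $\sup_i\vert F_{\mu_{l,i}}\vert\to0$ on $\psi^{-1}(u)$.

By exactness, $f_u$ is constant on each fiber of $\theta$ other than $\theta^{-1}(u)$, so $\nu_{l,i}(f_u)=\bar\mu_{l,i}(h_u)$. Thus \eqref{eq:hu} gives
\[\sup_i\Big\vert\sum_k\pm F_{\bar\mu_{l,i}}\big(s_{m,k}(\gamma)\big)\Big\vert\longrightarrow0.\]
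The contribution of $\mu_{l,i}$ tends to zero. By \eqref{eq:passes}, the charts with $m'\ne m$ contribute nothing for large $l$. The measure $(s_{m,1})_*\xi_{l,i,m}$ contributes only to the term $k=1$, where it gives $\pm F_{\xi_{l,i,m}}(\gamma)$. This proves \eqref{eq:overR}.

\smallskip\noindent{\em Step 4: levels.}
The {\em level\/} of an arc of $\xi_{l,i,m}$ is the least $j\ge1$ such that $\vert F_{\xi_{l,i,m}}\vert>2^{-m-j}$ throughout the arc. For all $l$, $i$, $t$ and $J\ge1$,
\begin{equation}\label{eq:tail}
\text{the arcs of level $>J$ that pass over $t$ have total weight at most $2^{1-J}$.}
\end{equation}
Indeed, those in $T_m$ have a common point $\gamma_0$, and each contains a point where $\vert F_{\xi_{l,i,m}}\vert\le2^{-m-J}$. Pick one such point in each arc. Every arc then contains one of the two picked points nearest to $\gamma_0$ from the left and from the right. So their weight is at most $2^{1-m-J}$, and we sum over $m$.

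Let $N_{j,m}$ be the $F_\sigma$ set of all $\gamma\in T_m$ that are interior to an arc of $T_m$ of level $j$ at only finitely many stages. The set
\[P_j=L_0\setminus\bigcup_m\big(A_m\cap q_m[N_{j,m}]\big)\]
is a $G_\delta$. Since $R\setminus\bigcup_mA_m$ is countable, \eqref{eq:overR} shows that $P_j\cap R$ is countable. So $\theta^{-1}[P_j\setminus R]$ is Polish and has finite order. By Lemma~\ref{thm:translate} and Remark~\ref{rem:thin}, there is a reduced gauge $\G^j$ for which only countably many fibers over $P_j$ are thin. Taking termwise unions, we may assume that sets thin for $\G^j$ are thin for $\G$.

\smallskip\noindent{\em Step 5: lifting the arcs.}
For an arc $(\alpha,\beta)$ of $T_m$, of stage $l$ and level $j$, let $p=p^{\G^j}_{n(l),S(\alpha)}$. Lift $(q_m)_*(\delta_\alpha-\delta_\beta)$ to
\[\sum_kp\big(\{s_{m,k}(\alpha)\}\big)\big(\delta_{s_{m,k}(\alpha)}-\delta_{s_{m,k}(\beta)}\big).\]
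Let $t\in Q$ differ from the countably many points that occur in these sums. The distribution function of the lift vanishes at $t$ unless the arc passes over $t$, and then its modulus is at most $p(I_{n(l)}(t))$. By \eqref{eq:decomp}, \eqref{eq:tail} and Lemma~\ref{thm:flux}, it remains to show the following for each $j$: for all but countably many $t\in Q$, the supremum of $p(I_{n(l)}(t))$, over the arcs of stage $l$ and level $j$ that pass over $t$, tends to zero.

Suppose that this fails at $t$, and put $y=\psi(t)$. By Lemma~\ref{thm:spread}, there are arcs $(\alpha_r,\beta_r)$ in charts $T_{m_r}$, of level $j$ and of stages tending to infinity, that pass over $t$ and for which $S(\alpha_r)$ converges to a set $S$ thin for $\G^j$. We have $t\in S\subset\psi^{-1}(y)$. By \eqref{eq:passes}, $q_{m_r}[T_{m_r}]\subset H_{\tau(y)}$ for large $r$. Since regular points are dense in $T_{m_r}$, every neighborhood of $S$ contains a fiber over $H_{\tau(y)}$. Thus $y\in H'_{\tau(y)}$.

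By \eqref{eq:address} and \eqref{eq:passes}, $m_r$ is eventually equal to some $m$, and $y\in A_m$. Passing to a subsequence, we have $\alpha_r\to\gamma\in T_m$ and $S=S(\gamma)$. Discarding countably many $t$, we may assume that $\gamma$ is regular, so that $\psi^{-1}(y)=S$ is thin for $\G^j$. The arcs pass over $t\in S(\gamma)$, so $\gamma$ is interior to them. Hence $\gamma\notin N_{j,m}$ and $y\in P_j$. There are only countably many such $y$, and each has a finite fiber.
\end{proof}

\subsection{The lower bound and the proof of parts (c) and (d)}\label{sub:lower}
In this subsection $d\ge1$ denotes any integer with $\lambda<2d+1$, and $P$ is a nonempty Polish subspace of $L$. We show that either hypothesis implies $\ord(P)\le d$. Taking $d=\lfloor(\lambda+1)/2\rfloor$ then proves (c) and (d).

Fix $\varepsilon>0$ with $\lambda<1+2d(1-2\varepsilon)$. Countably many elements of $C(L)$ generate the topology of $P$, so Lemma~\ref{thm:reduction} gives a reduction, exact over $P$, such that $\theta\vert_P$ is an embedding.

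\begin{lem}\label{thm:diagonal}
There are open neighborhoods $D_n$ of the diagonal in $P\times P$ such that $\sup_{(x,x')\in D_n}\vert f(x)-f(x')\vert\to0$ for all $f\in C(L)$.
\end{lem}
\begin{proof}
Write $L_0\setminus\theta[P]$ as an increasing union of compact sets $C_n$. Let $\Delta_n$ consist of the pairs of points $a,a'\in\phi^{-1}[P]$ such that $\vert\pi(a)-\pi(a')\vert<1/n$ and the closed interval between them misses $\pi^{-1}[\psi^{-1}[C_n]]$.

If $(a,a')\in\bigcap_n\overline{\Delta_n}$, then $a$ and $a'$ lie in the block of some $t$. If $\psi(t)\notin\theta[P]$, then for large $n$ each pair in $\Delta_n$ lies on one side of this block, so $a=a'$. If $\psi(t)=\theta(y)$ with $y\in P$, then $\phi(a)$ and $\phi(a')$ belong to $\overline P\cap\theta^{-1}(\theta(y))$, which is $\{y\}$ because $\theta\vert_P$ is an embedding. In both cases $\phi(a)=\phi(a')$. By compactness, $\sup_{\Delta_n}\vert f(\phi(a))-f(\phi(a'))\vert\to0$.

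For $x\in P$, choose $0<r<1/n$ smaller than the distance from $\psi^{-1}(\theta(x))$ to $\psi^{-1}[C_n]$. Let $O$ be the open set of all $x'\in P$ such that $\psi^{-1}(\theta(x'))$ lies in the open $r$-neighborhood of $\psi^{-1}(\theta(x))$. By exactness, each pair $(x,x')$ with $x'\in O$ is the image of a pair in $\Delta_n$. Let $D_n$ be the union of the sets $O\times O$.
\end{proof}

From now on we identify $P$ with $\theta[P]$. A {\em type\/} is a finite sequence $\beta=(B_1,\ldots,B_N)$ of subsets of $K_0$. A {\em wall\/} of type $\beta$ is a pair of sets
\[W=K_0\cap\bigcup_k\left]a_k,b_k\right[,\qquad W^+=K_0\cap\bigcup_k[a_k,b_k],\qquad\text{with $a_k<b_k$ in $B_k$.}\]
Let $\sigma=(\beta_1,\ldots,\beta_j)$ be a sequence of types and let $V\subset L_0$ be open. A point $x\in P$ is {\em $\sigma$-enclosed in $V$\/} if there are walls $(W_r,W_r^+)$ of type $\beta_r$ such that the sets $Y_0=\{x\}$ and $Y_r=\psi[W_r^+]$ satisfy
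\[\psi^{-1}[Y_{r-1}]\subset W_r\quad(1\le r\le j),\qquad Y_j\subset V.\]
Such points form an open subset of $P\cap V$. A {\em $\sigma$-pair\/} is a pair of points that are $\sigma$-enclosed in two disjoint open sets. Let $E_\sigma$ be the set of all $y\in P$ such that in each open neighborhood of $y$ some point is $\sigma$-enclosed. It is closed in $P$, and $E_\emptyset=P$.

\begin{lem}\label{thm:enclose}
\begin{itemize}
\item[(i)] Let $y\in P$ and $t_1,\ldots,t_N\in\psi^{-1}(y)$. If every neighborhood of $\{t_1,\ldots,t_N\}$ contains a fiber over $E_\sigma$, and each $t_k$ is a two-sided limit of $B_k$, then $y\in E_{\sigma\beta}$, where $\beta=(B_1,\ldots,B_N)$.
\item[(ii)] If $E_\sigma$ is uncountable, then each $D_n$ contains a nonempty open set of $\sigma$-pairs.
\end{itemize}
\end{lem}
\begin{proof}
For (i), given an open $V\ni y$, choose a wall of type $\beta$ with all $t_k\in W$ and $\psi[W^+]\subset V$. The open set $\{v:\psi^{-1}(v)\subset W\}$ meets $E_\sigma$, so some point is $\sigma$-enclosed in it. That point is $\sigma\beta$-enclosed in $V$.

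For (ii), note that $E_\sigma$ has a nonisolated point, so $D_n$ contains a pair of distinct points of $E_\sigma$. Take disjoint open neighborhoods $V$, $V'$ of these points with $(V\cap P)\times(V'\cap P)\subset D_n$.
\end{proof}

Given a null family $(\mu_{n,i})$ in $M(K)$, write $F_{n,i}$ for the distribution function of $\pi_*\mu_{n,i}$, and define
\[w_n(t)=\sup_i\min\big\{\vert F_{n,i}(t-)\vert,\vert F_{n,i}(t)\vert\big\},\qquad t\in K_0.\]
These functions are lower semicontinuous. Moreover, $w_n(t)\to0$ for all but countably many $t\in Q$. Indeed, if the block of $t$ is null for all $\vert\mu_{n,i}\vert$, test the family on a function in $X_t$ that equals $1$ on the left and $0$ on the right.

A type $(B_1,\ldots,B_N)$ is {\em cheap at $n$\/} if $\sum_k\sup_{B_k}w_n\le\varepsilon$, and {\em cheap\/} if it is cheap at all large $n$. The same words apply to a sequence of types if they apply to all its terms.

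\begin{lem}\label{thm:cost}
Suppose that $\sigma$ has length $d$ and is cheap at $n$. If $\mu_{n,i}$ lifts $\delta_x-\delta_{x'}$ for a $\sigma$-pair $(x,x')$, then $\Vert\mu_{n,i}\Vert>2\lambda$.
\end{lem}
\begin{proof}
Let $\mu=\pi_*\mu_{n,i}$ and consider the walls around $x$. Each $W_r^+$ is the trace of a disjoint union of closed intervals whose endpoints are among the $a_k$ and $b_k$. Keep or remove each endpoint, according to which term attains the minimum in the definition of $w_n$. We obtain a set $\widetilde W_r$ with $W_r\subset\widetilde W_r\subset W_r^+$ and $\vert\mu(\widetilde W_r)\vert\le2\varepsilon$. In the chain
\[\psi^{-1}[Y_0]\subset\widetilde W_1\subset\psi^{-1}[Y_1]\subset\cdots\subset\widetilde W_d\subset\psi^{-1}[Y_d],\]
each $\psi^{-1}[Y_r]$ has measure $1$. Hence $\vert\mu\vert(\psi^{-1}[Y_d])\ge1+2d(1-2\varepsilon)>\lambda$. The walls around $x'$ give the same estimate on a disjoint set.
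\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $(x_{n,i},x'_{n,i})_i$ be a dense sequence in $D_n$. By Lemma~\ref{thm:diagonal}, the measures $\delta_{x_{n,i}}-\delta_{x'_{n,i}}$ form a null family. Lift it to a null family $(\mu_{n,i})$ bounded by $2\lambda$. By Lemmas~\ref{thm:enclose}(ii) and~\ref{thm:cost}, $E_\sigma$ is countable for every cheap $\sigma$ of length $d$. Put
\[B_{k,m}=\{t:\text{$w_n(t)\le2^{-k}\varepsilon$ for all $n\ge m$}\},\qquad G_k=K_0\setminus\Big(Q\cup\bigcup_mB_{k,m}\Big).\]
For each $k$, the sets $B_{k,m}$ are closed and cover all but countably many points of $Q$. So $\G=(G_k)$ is a reduced gauge. We now use only the countably many types $(B_{1,m},\ldots,B_{N,m})$, all of which are cheap.

A thin set with $N$ points can be listed as $t_1,\ldots,t_N$ with $t_k\notin G_k$: choose $t_N$ first, then $t_{N-1}$, and so on. Unless the set meets a fixed countable subset of $K_0$, there is $m$ such that each $t_k$ is a two-sided limit of $B_{k,m}$. By Lemma~\ref{thm:enclose}(i), $E'_\sigma$ is covered by the sets $E_{\sigma\beta}$ and a countable set. In particular, $E'_\sigma$ is countable when $\sigma$ has length $d-1$. By downward induction, $\ord^0_\G(E_\sigma)\le d-j$ when $\sigma$ has length $j<d$. For $j=0$, Lemma~\ref{thm:translate} gives $\ord(P)\le d$.
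\end{proof}

For part (d) we have only one pair for each $n$, so the types must be chosen before the lifts are known. This is where tameness is used.

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Let $\Gamma\subset K$ be completely metrizable, with $K\setminus\Gamma$ containing no Cantor set. The closure in $\Gamma$ of the separable set $\Gamma\setminus\pi^{-1}[Q]$ is Polish, so $G=\pi[\Gamma]\setminus Q$ is a $G_\delta$ by Lemma~\ref{thm:translate}(a). We use the reduced gauge $G_k=G$, for which a finite set is thin exactly when it misses $G$. The set $K_0\setminus(G\cup Q)$ contains no Cantor set, so every Borel subset of $K_0$ contained in it is countable. Therefore, for every null family,
\begin{equation}\label{eq:tame}
w_n(t)\longrightarrow0\quad\text{for all but countably many $t\in K_0\setminus G$.}
\end{equation}

We prove the following claim by induction on $j\ge0$. {\em If $E_\sigma$ is uncountable and $\ord^0_\G(E_\sigma)>j$, then there is a countable set $\Sigma$ of sequences of $j$ types such that $E_{\sigma\rho}$ is uncountable for all $\rho\in\Sigma$ and, for every null family, some $\rho\in\Sigma$ is cheap.}

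The case $j=0$ is trivial. For $j\ge1$, let $\mathcal I$ be the $\sigma$-ideal generated by the closed subsets of $P$ with $\ord^0_\G\le j-1$. It contains the countable sets, but not $E'_\sigma$. Given $N$ and a compact set $C\subset K_0\setminus G$, let $T$ consist of all $t\in C^N$ whose coordinates lie in one fiber $\psi^{-1}(q(t))$, with $q(t)\in P$, and such that every neighborhood of $\{t_1,\ldots,t_N\}$ contains a fiber over $E_\sigma$. The space $T$ is Polish and $q$ is continuous. As $K_0\setminus G$ is $\sigma$-compact, we can choose $N$ and $C$ with $q[T]\notin\mathcal I$. After removing from $T$ all open sets whose images are in $\mathcal I$, we have $T\ne\emptyset$ and $q[U]\notin\mathcal I$ for every nonempty open $U\subset T$.

For nonempty $U$ in a countable base of $T$, let $\beta_U$ be the type formed by the $N$ coordinate projections of $U$. By Lemma~\ref{thm:enclose}(i), $q[U]\setminus E_{\sigma\beta_U}$ is countable. So $E_{\sigma\beta_U}\notin\mathcal I$, and the induction hypothesis gives a set $\Sigma_U$ for $\sigma\beta_U$. Let $\Sigma$ consist of all $\beta_U\rho$ with $\rho\in\Sigma_U$.

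Given a null family, \eqref{eq:tame} shows that the closed sets
\[\{t\in T:\text{$w_n(t_k)\le\varepsilon/N$ for all $k\le N$ and $n\ge m$}\},\qquad m\ge1,\]
cover $T$ up to countably many fibers of $q$, and these fibers are nowhere dense. By Baire's theorem, one of the closed sets contains some $U$, and then $\beta_U$ is cheap. This proves the claim.

Suppose now that $\ord(P)>d$. Then $P$ is uncountable and $\ord^0_\G(P)>d$. Apply the claim with $\sigma=\emptyset$ and $j=d$, and list $\Sigma$ as $(\rho_n)$, repeating each member infinitely often. By Lemma~\ref{thm:enclose}(ii), there is a $\rho_n$-pair $(x_n,x'_n)\in D_n$. The sequence $(\delta_{x_n}-\delta_{x'_n})$ is weak*-null, so it lifts to a weak*-null sequence bounded by $2\lambda$. Some $\rho\in\Sigma$ is cheap for this lift. Taking $n$ large with $\rho_n=\rho$, we contradict Lemma~\ref{thm:cost}.
\end{proof}

\end{document}
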